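% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{6.5truein}
\pageheight{9.0truein}
\NoBlackBoxes

\def\cee{{\Bbb C}}
\def\real{{\Bbb R}}
\def\zed{{\Bbb Z}}
\def\cp{{\Bbb C}{\Bbb P}}
\def\PGL{\operatorname{PGL}}
\def\tS{\widetilde S}

\topmatter
\title Symplectically aspherical 4-manifolds as fiber products\endtitle
\abstract We give a short proof of Gompf's theorem on symplectically
aspherical manifolds with nontrivial $\pi_2$. A fiber product over $\cp^2$,
depending on two parameters, yields closed symplectic 4-manifolds with
arbitrarily large spherical homology, on which the symplectic class and the
first Chern class each vanish or not, as prescribed. All four cases occur
both for K\"ahler surfaces and for manifolds that are not of K\"ahler
homotopy type.
\endabstract
\endtopmatter

\document

For a closed symplectic manifold $(X,\omega)$, write
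$\Pi(X)\subset H_2(X;\real)$ for the span of the classes represented by maps
of $S^2$. The conditions $\omega|\Pi(X)=0$ and $c_1(\omega)|\Pi(X)=0$ became
prominent through Floer's work on the Arnol'd Conjecture \cite{F}. They hold
trivially when $\pi_2(X)=0$. Gompf \cite{G} proved that both can hold on
4-manifolds with $\dim\Pi(X)$ arbitrarily large, that these manifolds can be
chosen either K\"ahler or not homotopy equivalent to any closed K\"ahler
manifold, and that the two conditions are independent. He used branched
coverings, building the symplectic form by symplectic cutting and finding the
spheres in Milnor fibers. The K\"ahler family, the non-K\"ahler family and
the independence then each required a further argument. Other sources of
examples are discussed in Remark~8. Here we obtain the whole theorem from one
construction. It also shows that each of the four possible patterns of
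vanishing occurs with $\dim\Pi(X)$ arbitrarily large, in both the K\"ahler
and the non-K\"ahler setting (Theorem~7). Apart from textbook material, we
use only the vanishing of Massey products on K\"ahler manifolds \cite{DGMS},
and this only to recognize the non-K\"ahler examples.

The idea is to take an explicit sphere in $Y=\cp^1\times\cp^1$ and carry it
into the fiber product of $Y$ with an aspherical manifold $A$. The fiber
product lies in $Y\times A$, so its symplectic form is just a restriction.
Call a smooth map $g$ from a symplectic manifold $(A,\omega_A)$ to a complex
manifold {\it pointwise holomorphic\/} if each differential $dg_a$ is complex
linear for some $\omega_A$-compatible complex structure on $T_aA$. These
complex structures need not depend continuously on $a$.

\proclaim{Lemma 1}
Let $f:Y\to P$ and $g:A\to P$ be transverse, pointwise holomorphic maps from
closed symplectic manifolds $(Y,\omega_Y)$ and $(A,\omega_A)$ to a complex
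manifold $P$. Let
$$W=\{(y,a)\in Y\times A\mid f(y)=g(a)\},$$
with projections $p:W\to Y$ and $\pi:W\to A$. Then
$\omega=p^*\omega_Y+\pi^*\omega_A$ is a symplectic form on $W$, and
$$c_1(\omega)=p^*c_1(\omega_Y)+\pi^*\bigl(c_1(\omega_A)-g^*c_1(P)\bigr).$$
If $Y$ and $A$ are K\"ahler and $f$ and $g$ are holomorphic, then $\omega$ is
K\"ahler.
\endproclaim

\demo{Proof}
By transversality, $W$ is a closed submanifold, and the bundle map
$$L:T(Y\times A)|W\to\pi^*g^*TP,\qquad L(\xi,\eta)=df(\xi)-dg(\eta),$$
is surjective with kernel $TW$. At each $x\in W$, the hypothesis gives a
complex structure $J_x$ on $T_x(Y\times A)$, compatible with the product
form, for which $L_x$ is complex linear. Thus $T_xW$ is $J_x$-invariant,
hence symplectic. Its symplectic complement $N_x$ is also $J_x$-invariant.
The spaces $N_x$ form a smooth bundle $N$, which $L$ maps isomorphically onto
$\pi^*g^*TP$. The smooth complex structure that $N$ acquires in this way
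equals $J_x|N_x$ at each $x$, so it is compatible with the symplectic form on
$N$. Hence $c_1(N)=\pi^*g^*c_1(P)$, and the formula follows from
$TW\oplus N=T(Y\times A)|W$. In the holomorphic case, $W$ is a complex
submanifold of the K\"ahler manifold $Y\times A$.\qed
\enddemo

\example{Example 2}
Let $(A,\omega_A)$ be a closed, connected symplectic 4-manifold with
$\pi_2(A)=0$ and $b_1(A)>0$. Let $g:A\to\cp^2$ be a pointwise holomorphic map
that sends some nonempty open set $U$ diffeomorphically onto an open set
$g(U)$. (Examples~5 and~6 supply such maps.) Fix an integer $n\ge1$ and a
real number $t>0$. Let $Y=\cp^1\times\cp^1$, let $h_1,h_2\in H^2(Y)$ be the
positive generators coming from the two factors, and give $Y$ a product
K\"ahler form $\omega_Y$ in the class $th_1+h_2$. Define $\sigma:Y\to\cp^2$ by
$$\sigma([z_0:z_1],[w_0:w_1])=[z_0w_0:z_0w_1+z_1w_0:z_1w_1].$$
In affine coordinates this is $(z,w)\mapsto(z+w,zw)$, a local biholomorphism
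where $z\ne w$. It pulls the hyperplane class $h$ back to $h_1+h_2$. Now set
$$f_0(z,w)=\sigma(z^n,w),\qquad S=\{(z,\bar z^n)\mid z\in\cp^1\}\subset Y.$$
Then $f_0^*h=nh_1+h_2$. The classes $h_1$ and $h_2$ take the values $1$ and
$-n$ on the embedded sphere $S$, so $S\cdot S=-2n$.

Every point of $f_0(S)$ has the form $[\,|a|^2:a\bar b+\bar ab:|b|^2\,]$, so
$f_0(S)$ is a compact subset of the affine chart $\zeta_0+\zeta_2\ne0$.
Dilations of this chart shrink $f_0(S)$ toward a point, and $\PGL(3,\cee)$
acts transitively on $\cp^2$. Hence the elements $\phi\in\PGL(3,\cee)$ with
$\phi f_0(S)\subset g(U)$ form a nonempty open set. Transitivity also implies
that the map $(\phi,y,a)\mapsto(\phi f_0(y),g(a))$ is transverse to the
diagonal of $\cp^2\times\cp^2$. By the parametric form of Sard's Theorem
(\cite{GP}, Chapter~2, \S3), $\phi f_0$ is therefore transverse to $g$ for
almost every $\phi$. Choose $\phi$ with both properties, independently of
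$t$, and let $(W,\omega)$ be the symplectic 4-manifold given by Lemma~1 for
$f=\phi f_0$ and $g$.

The projection $p$ maps $W\cap(Y\times U)$ diffeomorphically onto the
neighborhood $f^{-1}(g(U))$ of $S$, with inverse
$y\mapsto(y,(g|U)^{-1}f(y))$. Thus $S$ lifts to an embedded sphere
$\tS\subset W$ with
$$\tS\cdot\tS\ne0,\qquad\langle p^*h_1,[\tS]\rangle=1.$$
We take $X$ to be the component of $W$ containing $\tS$, and restrict
$\omega$, $p$ and $\pi$ to $X$.
\endexample

\proclaim{Theorem 3}
In Example~2, $\omega|\Pi(X)=0$ if and only if $t=n$, and
$c_1(\omega)|\Pi(X)=0$ if and only if $n=1$. The map $\pi:X\to A$ has nonzero
degree.
\endproclaim

\demo{Proof}
Since $\pi_2(A)=0$, every class in $\pi^*H^2(A;\real)$ vanishes on $\Pi(X)$.
One such class is $p^*(nh_1+h_2)=p^*f^*h=\pi^*g^*h$. We have
$[\omega_Y]=th_1+h_2$ and $c_1(\omega_Y)=2h_1+2h_2$, so Lemma~1 gives
$$[\omega]\equiv(t-n)\,p^*h_1,\qquad c_1(\omega)\equiv2(1-n)\,p^*h_1
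\qquad\text{modulo }\pi^*H^2(A;\real).$$
The first sentence follows, because $p^*h_1$ is nonzero on
$[\tS]\in\Pi(X)$. The map $\pi$ does not depend on $t$, so to study its
degree we may take $t=n$. Then $[\omega]$ is pulled back from $A$, and
$[\omega]^2\ne0$. Hence $\pi^*$ is nonzero on $H^4(A;\real)$.\qed
\enddemo

\proclaim{Theorem 4}
For each $k\ge1$, the manifold $X$ of Example~2 has a connected $k$-fold
covering space $X_k$ with $\dim\Pi(X_k)\ge k$. The conclusions of Theorem~3
hold for $X_k$, with the lifted symplectic form and the composite map
$X_k\to A$.
\endproclaim

\demo{Proof}
A map of nonzero degree is injective on real cohomology, by Poincar\'e
duality. Thus $b_1(X)\ge b_1(A)>0$, so $\pi_1(X)$ surjects onto $\zed/k$. Let
$X_k$ be the corresponding cover. The sphere $\tS$ lifts to $k$ disjoint
spheres in $X_k$. Their intersection matrix is diagonal with nonzero diagonal
entries, so their classes are linearly independent. The covering map is an
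isomorphism on $\pi_2$, so it sends $\Pi(X_k)$ onto $\Pi(X)$. Hence a class
on $X$ vanishes on $\Pi(X)$ exactly when its pullback vanishes on $\Pi(X_k)$.
Finally, $X_k\to A$ has degree $k\deg\pi\ne0$.\qed
\enddemo

\example{Example 5 -- K\"ahler manifolds}
Let $E=\cee/(\zed+i\zed)$, and let $\wp:E\to\cp^1$ be the Weierstrass
function. Take $A=E\times E$ with its flat K\"ahler form, and set
$$g(u,v)=\sigma(\wp(u),\wp(v)).$$
This map is holomorphic. It is a local diffeomorphism wherever $\wp(u)$ and
$\wp(v)$ are finite and distinct and $\wp'(u)\wp'(v)\ne0$. Thus Example~2
applies. By Lemma~1, $X$ is K\"ahler, and hence so is each $X_k$.
\endexample

\example{Example 6 -- Non-K\"ahler manifolds}
We twist the previous example. Write $u=x_1+ix_2$ and $v=x_3+ix_4$. Choose a
smooth function $\rho:\real\to\real$ that vanishes on $[-\frac14,\frac14]$
and satisfies $\rho(x+1)=\rho(x)+1$. Then $\tau(u)=u+\rho(x_2)$ is an
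area-preserving Dehn twist of $E$, equal to the identity on the disk
$D=\{|u|<\frac14\}$. Let $A$ be the quotient of $E\times\cee$ by the maps
$$(u,v)\mapsto(u,v+1),\qquad(u,v)\mapsto(\tau(u),v+i),$$
with $\omega_A=dx_1\wedge dx_2+dx_3\wedge dx_4$. This is the
Kodaira--Thurston manifold \cite{Th}. It is a torus bundle over a torus, so
$\pi_2(A)=0$ and $b_1(A)>0$.

Define $\kappa:E\to\cp^1$ by $\kappa(u)=u\exp\bigl(1/(1-16|u|^2)\bigr)$ on
$D$ and $\kappa=\infty$ elsewhere. This map is smooth, it sends $D$ onto
$\cee$ by an orientation-preserving diffeomorphism, and $d\kappa=0$ outside
$D$. Since $\kappa\circ\tau=\kappa$, the formula
$$g(u,v)=\sigma(\kappa(u),\wp(v))$$
defines a smooth map $A\to\cp^2$. To see that it is pointwise holomorphic,
give $T_uE$ the complex structure pulled back by $d\kappa$ if $u\in D$, and
the standard one otherwise. Give $T_v\cee$ the standard one. The direct sum
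makes $dg$ complex linear. It is compatible with $\omega_A$, because every
positively oriented complex structure on a plane is compatible with the area
form. Also, $g$ is a local diffeomorphism wherever $u\in D$,
$\wp(v)\notin\{\kappa(u),\infty\}$ and $\wp'(v)\ne0$. So Example~2 applies
again.

We claim that no $X_k$ is homotopy equivalent to a closed K\"ahler manifold.
On a closed K\"ahler manifold, every triple Massey product in real cohomology
contains zero \cite{DGMS}. This property is homotopy invariant, so it
suffices to show that it fails for $X_k$. The 1-forms
$$\alpha=\rho'(x_2)\,dx_2,\qquad\beta=dx_4,\qquad
\gamma=dx_1-x_4\,\alpha,\qquad\delta=dx_3$$
descend to $A$. The forms $\alpha,\beta,\delta$ are closed, and
$$d\gamma=\alpha\wedge\beta,\qquad
\int_A\gamma\wedge\beta\wedge\alpha\wedge\delta=\int_0^1\rho'(x)\,dx=1.$$
Pull all four forms back to $X_k$, keeping their names. The Massey product
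$\langle[\alpha],[\beta],[\beta]\rangle$ is, up to sign, the coset
$$[\gamma\wedge\beta]+[\alpha]\cup H^1(X_k;\real)+H^1(X_k;\real)\cup[\beta].$$
Cup product with $[\alpha\wedge\delta]$ annihilates the last two summands,
since $\alpha\wedge\alpha=0$ and $\alpha\wedge\beta$ is exact. It sends the
first to a class whose integral is the degree of $X_k\to A$, which is nonzero
by Theorem~4. Thus the coset does not contain zero, proving the claim.
\endexample

\proclaim{Theorem 7}
Fix $k\ge1$, and prescribe for each of the conditions $\omega|\Pi(M)=0$ and
$c_1(\omega)|\Pi(M)=0$ whether it is to hold or fail. Then the prescription
is realized by closed, connected symplectic 4-manifolds $(M,\omega)$ with
$\dim\Pi(M)\ge k$ of each of two kinds: one for which $\omega$ is K\"ahler,
and one for which $M$ is not homotopy equivalent to any closed K\"ahler
manifold. In particular, the two conditions can hold together with $\Pi(M)$
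arbitrarily large, and they are independent.
\endproclaim

\demo{Proof}
Take $M=X_k$, with $(A,g)$ from Example~5 for the first kind and from
Example~6 for the second. By Theorems~3 and~4, both conditions hold for
$(n,t)=(1,1)$. Only the condition on $\omega$ holds for $(n,t)=(2,2)$, only
the condition on $c_1(\omega)$ holds for $(n,t)=(1,2)$, and neither holds for
$(n,t)=(2,1)$.\qed
\enddemo

\example{Remark 8}
Several of the ideas above come from earlier work. That a class vanishes on
$\Pi(X)$ if it is pulled back from a space with $\pi_2=0$ is the principle
behind the examples of both Gompf and Koll\'ar (\cite{G}, Remark~8). Gompf
also starts from a product of surfaces and from the Kodaira--Thurston
manifold. Our substitution $z\mapsto z^n$ is the counterpart of the covering
branched along two parallel tori in his proof of independence. In Example~5
the map $\pi$ is itself a branched covering, although we never need to look
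at its branch locus. Achieving transversality by a general translate is a
standard device, due in algebraic geometry to Kleiman \cite{K}. The Massey
product on the Kodaira--Thurston manifold is well known (cf\. \cite{CFG}),
and the cup product argument in Example~6 is a special case of Taylor's
observation that nontrivial triple products survive maps of nonzero degree
\cite{Ta}.

Parts of Gompf's theorem can be reached by other routes. Koll\'ar's K\"ahler
examples are subvarieties of aspherical varieties, such as Abelian varieties.
Di~Cerbo, Dranishnikov and Jauhari obtain K\"ahler examples from symmetric
products of curves \cite{DDJ1}, whose Chern classes are known from work of
Macdonald, and from cyclic covers branched along ample divisors \cite{DDJ2}.
Constructions outside the K\"ahler setting include Donaldson hypersurfaces,
symplectic sums and Lefschetz fibrations (see \cite{IKRT} and the survey
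\cite{KRT}). Each of those depends on a substantial existence theorem for
symplectic submanifolds or forms. In the present argument the linear algebra
of Lemma~1 takes the place of such a theorem, and no fundamental group or
Betti number of $X$ has to be computed.
\endexample

\Refs
\widestnumber\key{DGMS}

\ref\key CFG \by L. A. Cordero, M. Fern\'andez and A. Gray
\paper Symplectic manifolds with no K\"ahler structure
\jour Topology \vol 25 \yr 1986 \pages 375--380\endref

\ref\key DGMS \by P. Deligne, P. Griffiths, J. Morgan and D. Sullivan
\paper Real homotopy theory of K\"ahler manifolds
\jour Invent. Math. \vol 29 \yr 1975 \pages 245--274\endref

\ref\key DDJ1 \by L. F. Di Cerbo, A. Dranishnikov and E. Jauhari
\paper Curvature, macroscopic dimensions, and symmetric products of surfaces
\paperinfo arXiv:2503.01779\endref

\ref\key DDJ2 \bysame
\paper Symplectically aspherical K\"ahler manifolds, scalar curvature, and
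the fundamental group
\paperinfo arXiv:2607.05170\endref

\ref\key F \by A. Floer
\paper Symplectic fixed points and holomorphic spheres
\jour Comm. Math. Phys. \vol 120 \yr 1989 \pages 575--611\endref

\ref\key G \by R. E. Gompf
\paper On symplectically aspherical manifolds with nontrivial $\pi_2$
\jour Math. Res. Lett. \vol 5 \yr 1998 \pages 599--603\endref

\ref\key GP \by V. Guillemin and A. Pollack
\book Differential Topology \publ Prentice-Hall \yr 1974\endref

\ref\key IKRT \by R. Ib\'a\~nez, J. K\c edra, Yu. Rudyak and A. Tralle
\paper On fundamental groups of symplectically aspherical manifolds
\jour Math. Z. \vol 248 \yr 2004 \pages 805--826\endref

\ref\key KRT \by J. K\c edra, Yu. Rudyak and A. Tralle
\paper Symplectically aspherical manifolds
\jour J. Fixed Point Theory Appl. \vol 3 \yr 2008 \pages 1--21\endref

\ref\key K \by S. L. Kleiman
\paper The transversality of a general translate
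\jour Compositio Math. \vol 28 \yr 1974 \pages 287--297\endref

\ref\key Ta \by L. R. Taylor
\paper Controlling indeterminacy in Massey triple products
\jour Geom. Dedicata \vol 148 \yr 2010 \pages 371--389\endref

\ref\key Th \by W. P. Thurston
\paper Some simple examples of symplectic manifolds
\jour Proc. Amer. Math. Soc. \vol 55 \yr 1976 \pages 467--468\endref

\endRefs
\enddocument
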